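# Sharp contraction rates for multi-bandwidth Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A squared exponential Gaussian process with one random rescaling per coordinate adapts to anisotropic smoothness and to irrelevant variables, up to a power of $\log n$. We determine that power. If $n^{-\gamma}$ is the minimax rate, the posterior contracts at rate $(\log n/n)^{\gamma}$ in density estimation and in regression, and no fixed prior on the rescalings does better. In regression the upper bound holds for every design and needs no upper bound on the tails of the rescalings, so it covers the independent priors used in automatic relevance determination. With known noise level, an explicit design-dependent reweighting of the prior removes the logarithm.

*Keywords:* adaptation, anisotropy, automatic relevance determination, Gaussian process, lower bound, rate of contraction.

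## 1. Introduction

Gaussian process priors with a squared exponential kernel adapt to unknown smoothness once their inverse bandwidth is made random. This was shown by van der Vaart and van Zanten (2009), whose rate is within a power of $\log n$ of the minimax rate. They conjectured that a logarithmic factor is necessary for their prior and left its optimal power open.

A function of $d$ variables may depend only on a subset $I$ of them, with smoothness $\alpha_j$ in direction $j\in I$. The minimax rate is then $n^{-\gamma}$, where
$$\gamma=\frac{\alpha_{0I}}{2\alpha_{0I}+1},\qquad \alpha_{0I}^{-1}=\sum_{j\in I}\alpha_j^{-1};$$
see Hoffmann and Lepski (2002). Bhattacharya, Pati and Dunson (2014), henceforth BPD, gave each coordinate its own rescaling and obtained the adaptive rate $n^{-\gamma}\log^\kappa n$. The exponent $\kappa$ they report exceeds $(d+1)/2$. Their proof requires the product of the rescalings to have a very light tail, which they arrange by coupling the rescalings through a Dirichlet vector.

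Sharper results are known for related priors. Castillo, Kerkyacharian and Picard (2014) obtained the isotropic rate $(\log n/n)^{\alpha/(2\alpha+d)}$ for a heat kernel process with a tuned hyperprior. They also proved a matching lower bound, in white noise, for a particular family of hyperpriors. Hadji and Szabó (2021) studied a sequence-space surrogate of the squared exponential process and found that its marginal likelihood oversmooths by a logarithmic factor. Castillo and Randrianarisoa (2024) allowed independent rescalings and showed that small ones switch off irrelevant variables. Their rates carry logarithmic losses and concern tempered posteriors, or ordinary posteriors under a special prior on the noise variance. Rates free of logarithms are available for block priors [Gao and Zhou (2016)] and, over a bounded range of smoothness, for Matérn processes [Fang and Bhadra (2023)].

The aim of this article is to find the exact rate of the multi-bandwidth squared exponential process. We show that $\kappa=\gamma$, which is less than $1/2$ in every dimension, and that BPD's own priors attain it. In regression the Dirichlet coupling turns out to be unnecessary. We then ask whether the logarithm can be removed altogether. It cannot for any fixed hyperprior, which in particular proves the conjecture of van der Vaart and van Zanten for this kernel. It can in regression with known noise level, if the hyperprior may depend on the design.

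Section 2 fixes notation and Section 3 states the results. Section 4 develops properties of the process and of its covariance matrices. Section 5 contains the main proofs, and Section 6 describes what remains open.

## 2. Preliminaries

For vectors, write $a^*=\prod_j a_j$, $\bar a=\max_j a_j$ and $a\cdot t=(a_jt_j)_j$. The symbols $c,C$ denote positive constants that do not depend on $n$, on the rescaling or on the design.

Let $I\subset\{1,\dots,d\}$ be nonempty, and let $r_j$ be the largest integer strictly below $\alpha_j$. The space $C^{\boldsymbol\alpha}[0,1]^I$ consists of the functions on $[0,1]^d$ that depend only on $(t_j)_{j\in I}$ and satisfy the following for each $j\in I$. The derivatives $\partial_j^r w$, $r\le r_j$, are bounded, and $\partial_j^{r_j}w$ is Hölder of order $\alpha_j-r_j$ in $t_j$, uniformly in the other coordinates. Throughout,
$$\varepsilon_n=(\log n/n)^{\gamma},\qquad\text{so that}\qquad \varepsilon_n^{-1/\alpha_{0I}}\log n=n\varepsilon_n^2 .$$

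Let $W$ be the centered Gaussian field with covariance $e^{-\|s-t\|^2}$. For $a\in[0,\infty)^d$ put $W^a_t=W_{a\cdot t}$, $t\in[0,1]^d$, and let $\mathbb H^a$ be its reproducing kernel Hilbert space (RKHS). The prior $\Pi$ is the law of $W^A$, where $A\sim\pi_A$ is independent of $W$. We consider two models.

* **Density estimation.** The observations are i.i.d. from $p_{w_0}$, where $p_w=e^w/\int e^w$. The loss is the Hellinger distance.
* **Regression.** We observe $y_i=w_0(x_i)+\sigma_0\xi_i$ with $x_i\in[0,1]^d$ and independent standard normal $\xi_i$. The loss is $\|w\|_n=(n^{-1}\sum_i w(x_i)^2)^{1/2}$. Either $\sigma_0$ is known, or $\sigma$ has a positive continuous prior density on a compact interval of $(0,\infty)$ containing $\sigma_0$. We write $\Sigma_a$ for the covariance matrix of $(W^a_{x_i})_{i\le n}$.

We use neighborhoods in measure, modulo constants:
$$\mathcal N(g,r,\tau)=\{w:\ \mathrm{Leb}(|w-g-z|>r)\le\tau\text{ for some }z\in\mathbb R\}.$$
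Chebyshev's inequality, applied to $\sqrt{p_w/p_g}-1$, shows that for small $r$ the Hellinger ball of radius $r$ around $p_g$ lies in $\mathcal N(g,Cr,\tau)$. Here $C$ depends only on $\tau$ and $\|g\|_\infty$.

A centered Gaussian element $X$ of a separable Banach space, with RKHS $\mathbb H$, satisfies
$$P(\|X\|>x)\le 2e^{-x^2/(8E\|X\|^2)},\qquad P(\|X-h\|\le r)\ge e^{-\|h\|_{\mathbb H}^2/2}P(\|X\|\le r)\tag{2.1}$$
for $h\in\mathbb H$. See van der Vaart and Wellner (1996, Proposition A.2.1) and Ghosal and van der Vaart (2017, Chapter 11).

We also use two standard facts [Ghosal, Ghosh and van der Vaart (2000); van der Vaart and van Zanten (2008, Section 3)].

**(F1)** Let $r\to0$ and $nr^2\to\infty$. In either model, outside an event of probability $O(1/(nr^2))$, the likelihood ratio integrated against the prior is at least
$$e^{-Cnr^2}\,\Pi(\|w-w_0\|_\infty\le r,\ |\sigma-\sigma_0|\le r).$$
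The condition on $\sigma$ is dropped when there is no unknown $\sigma$. The constant is uniform over bounded sets of $w_0$.

**(F2)** In density estimation, suppose that $\Pi(\|w-w_0\|_\infty\le\varepsilon_n)\ge e^{-Cn\varepsilon_n^2}$ and $\log N(r_n,B_n,\|\cdot\|_\infty)\le Cnr_n^2$, where $N$ is the covering number and $\varepsilon_n\le r_n\to0$. Then, for large $M$, the posterior mass of the $w\in B_n$ at Hellinger distance more than $Mr_n$ from the truth tends to zero.

## 3. Main results

### 3.1. Priors on the rescaling vector

The basic assumption is a lower bound on prior mass.

**(M)** For every nonempty $I$ and every $b\in[1,\infty)^I$ with $b^*$ large enough,
$$\pi_A\big(b_j\le A_j\le 2b_j\text{ for }j\in I,\ \ A_j\le 1/b^*\text{ for }j\notin I\big)\ge e^{-Cb^*}.$$

Some statements also use a tail condition.

**(T)** For some $\rho>1/(2\alpha_{0I}+1)$ and all large $r$, $\ \pi_A\big(\prod_j(1+A_j)>r\big)\le e^{-r^\rho}$.

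Independent gamma, inverse gamma, log-normal, half-Cauchy and horseshoe priors satisfy (M). BPD's anisotropic prior and their unified prior satisfy (M), and satisfy (T) for every $\boldsymbol\alpha$ and $I$. These claims are checked in the Appendix.

**Theorem 3.1.** *Let $w_0\in C^{\boldsymbol\alpha}[0,1]^I$.*

*(i) Assume (M). There is a constant $C_0$ with the following property. For every $C_1>0$ and $\delta\in(0,1)$ there are Borel sets $B_n\subset C[0,1]^d$ and a constant $C_2$ such that, for large $n$,*
$$\log N(\varepsilon_n,B_n,\|\cdot\|_\infty)\le C_2n\varepsilon_n^2,\tag{3.1}$$
$$P\big(W^A\notin B_n,\ W^A\in\mathcal N(w_0,n^{-\delta},1/4)\big)\le e^{-C_1n\varepsilon_n^2},\tag{3.2}$$
$$P(\|W^A-w_0\|_\infty\le\varepsilon_n)\ge e^{-C_0n\varepsilon_n^2}.\tag{3.3}$$

*(ii) Alternatively, draw a nonempty $J\subset\{1,\dots,d\}$ uniformly and set $A_j=0$ for $j\notin J$. Give $(A_j)_{j\in J}$ the density proportional to $e^{-\Psi(a)}$, where*
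$$\Psi(a)=\ell\prod_{j\in J}(a_j\sqrt\ell+\ell),\qquad \ell=\log(e+\bar a).$$
*Then the same conclusions hold with $P(W^A\notin B_n)$ on the left of (3.2).*

Part (ii) is the conclusion of BPD's Theorems 3.1–3.3 with both logarithmic exponents equal to $\gamma$. Part (i) is what allows us to keep their priors: any preliminary polynomial rate confines the posterior to the neighborhood in (3.2).

### 3.2. Rates of convergence in specific settings

**Theorem 3.2.** *In density estimation, assume (M), (T) and $w_0\in C^{\boldsymbol\alpha}[0,1]^I$. Then the posterior contracts at rate $\varepsilon_n$ in Hellinger distance.*

**Theorem 3.3.** *In regression with an arbitrary design, assume (M) and $w_0\in C^{\boldsymbol\alpha}[0,1]^I$. Suppose that $\sigma_0$ is known, or that $\liminf_n\|w_0\|_n>0$, or that (T) holds. Then for large $M$,*
$$E\,\Pi\big(\|w-w_0\|_n+|\sigma-\sigma_0|>M\varepsilon_n\mid y\big)\to0 .$$
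*In the first two cases, moreover, $E\int\|w-w_0\|_n^2\,d\Pi(w\mid y)\le C\varepsilon_n^2$.*

For BPD's priors, these results sharpen their Theorems 3.6 and 3.4. In the first two cases of Theorem 3.3, the tails of $A$ may be arbitrarily heavy.

### 3.3. Lower bounds on posterior contraction rates

In this subsection the model is either density estimation, or regression with an i.i.d. design whose density is bounded away from zero. In regression the loss may be $\|\cdot\|_n$ or $\|\cdot\|_2$. Let $\Pi_n(w_0,r)$ be the expected posterior mass, under $w_0$, of the ball of radius $r$ around the truth.

**Theorem 3.4.** *Let $\pi_A$ be any probability measure on $[0,\infty)^d$ that does not depend on $n$.*

*(i) There are $c>0$ and functions $w_n$ in the unit ball of $C^{\boldsymbol\alpha}[0,1]^I$ such that $\Pi_n(w_n,c\varepsilon_n)\to0$.*

*(ii) Suppose $\pi_A(A_j>0\text{ for all }j\in I)>0$. For every sequence $\bar\varepsilon_n=o(\varepsilon_n)$ there is a single $w_0\in C^{\boldsymbol\alpha}[0,1]^I$ with $\liminf_n\Pi_n(w_0,\bar\varepsilon_n)=0$.*

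The theorem covers the prior of van der Vaart and van Zanten (2009), in which all coordinates share one rescaling whose $d$th power is gamma distributed. For isotropic $\alpha$-smooth functions of $d$ variables, our upper bounds use (M) only with equal $b_j$, so they apply to that prior as well. Its exact rate is therefore $(\log n/n)^{\alpha/(2\alpha+d)}$.

### 3.4. Removing the logarithm

In regression the loss comes from the determinant in the marginal likelihood, which charges about $\log n$ for each effective parameter. A prior that depends on the design can replace this charge by a constant. For known $\sigma_0$, define
$$\pi_{A,n}(da)\propto\det(\mathrm{Id}+\Sigma_a/\sigma_0^2)^{1/2}\exp\big\{-\operatorname{tr}\Sigma_a(\sigma_0^2\mathrm{Id}+\Sigma_a)^{-1}\big\}\,\pi_A(da).\tag{3.4}$$
This is a proper prior. It does not involve the responses, $\boldsymbol\alpha$ or $I$.

**Theorem 3.5.** *In regression with known $\sigma_0$ and an arbitrary design, let $\pi_A$ satisfy (M) and let $A\sim\pi_{A,n}$. Then for every $\boldsymbol\alpha$ and $I$, uniformly over bounded subsets of $C^{\boldsymbol\alpha}[0,1]^I$,*
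$$E\int\|w-w_0\|_n^2\,d\Pi(w\mid y)\le Cn^{-2\gamma}.$$

The resulting posterior on $a$ is an exponential weighting with a Mallows-type penalty, an idea taken from Leung and Barron (2006) and Dalalyan and Salmon (2012).

## 4. Auxiliary results

### 4.1. Properties of the multi-bandwidth Gaussian process

For a scalar $a>0$, let $\varphi_a(m)=m\log(1+m/a^2)$. Let $m(a)$ be the least positive integer with $\varphi_a(m)\ge\log n$, and put $m(0)=1$. For a vector $a$, define the effective dimension
$$D_n(a)=\prod_{j=1}^d m(a_j).$$
From $\frac12\min(1,x)\le\log(1+x)\le x$ and $\varphi_a(m)\ge m\log(1/a^2)$ we get
$$a\sqrt{\log n}\le m(a)\le3\big(a\sqrt{\log n}+\log n\big),\qquad m(a)\le1+\tfrac1{2\delta}\ \text{ if }a\le n^{-\delta}.\tag{4.1}$$
The factor $\sqrt{\log n}$ between the rescaling and the resolved frequency also drives the analysis of Castillo, Kerkyacharian and Picard (2014). The next two lemmas show that $D_n(a)$ has the right order in both directions, whatever the relative sizes of the $a_j$.

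Let $\mathbb S$ be the Hilbert space with squared norm $\sum_{\beta\in\{0,1\}^d}\|\partial^\beta h\|_2^2$. It is the tensor product of $d$ copies of $H^1[0,1]$, and $\|h\|_\infty\le2^{d/2}\|h\|_{\mathbb S}$. Put $k=200+4d$.

**Lemma 4.1.** *The following hold for large $n$.*

*(a) If $\bar a\le n$, then $W^a=V+R$ with $V,R$ centered Gaussian, where $V$ is a polynomial of degree less than $km(a_j)$ in each $t_j$ and $E\|R\|_{\mathbb S}^2\le n^{-4}$.*

*(b) If $a_j\le n$ for a single index $j$, there is such a decomposition in which $V$ is a polynomial of degree less than $km(a_j)$ in $t_j$ and $E\|R\|_2^2\le n^{-4}$.*

*(c) If $\bar a\le n$, then $P(\|W^a\|_\infty\le1/n)\ge e^{-CD_n(a)\log n}$. Also, the eigenvalues of $\Sigma_a$ after the largest $k^dD_n(a)$ sum to at most one.*

*Proof.* Consider one coordinate, and write $m=m(a)$ and $q=km$. The spectral measure is the law of $\Lambda\sim N(0,2a^2)$. Let $e_\lambda(t)=e^{i\lambda t}$. Let $p_\lambda$ be its Taylor polynomial of degree $q-1$ if $|\lambda|\le q/4$, and zero otherwise. Taylor's formula gives
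$$\|e_\lambda-p_\lambda\|_{H^1}^2\le(1+q^2+\lambda^2)\,r(\lambda)^2,\qquad r(\lambda)=\min\{1,(4|\lambda|/q)^q\}.$$
For each integer $1\le p\le q$ we have $r(\lambda)\le(4|\lambda|/q)^p$, and hence
$$E\,r(\Lambda)^2\le(32a^2p/q^2)^p.$$

If $m\ge a^2$, take $p=q$. The bound is then at most $(a^2/2m)^{km}\le e^{-k\varphi_a(m)}\le n^{-k}$. If $m<a^2$, then $\log n\le\min(m,m^2/a^2)$. Take $p=\lceil k\log n\rceil\le q$, and the bound is at most $(64/k)^p\le n^{-k}$.

By the Cauchy–Schwarz inequality and (4.1), for $a\le n$,
$$E\|e_\Lambda-p_\Lambda\|_{H^1}^2\le Cn^{3-k/2},\qquad E\|e_\Lambda\|_{H^1}^2\le3n^2 .$$
Now use the spectral representation $W^a_t=\int\prod_je_{\lambda_j}(t_j)\,Z(d\lambda)$. Define $V$ by replacing every factor $e_{\lambda_j}$ with $p_{\lambda_j}$. The spectral measure is a product, so telescoping gives $E\|R\|_{\mathbb S}^2\le Cn^{2d+1-k/2}\le n^{-4}$. This proves (a). Replacing only the $j$th factor proves (b).

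For (c), let $N=k^dD_n(a)$, and let $s_1\ge s_2\ge\cdots$ be the eigenvalues of the covariance operator of $W^a$ in $\mathbb S$. Then $\sum_is_i\le(3n^2)^d$, and (a) gives $\sum_{i>N}s_i\le n^{-4}$. For independent standard normal $Z_i$, it follows that
$$P\Big(\sum_is_iZ_i^2\le3n^{-4}\Big)\ge\tfrac12P\big(|Z_1|\le n^{-2}(3n^2)^{-d/2}\big)^N\ge e^{-CN\log n}.$$
The statement about $\Sigma_a$ holds because $(V_{x_i})_i$ lies in a fixed space of dimension at most $N$ and $E\sum_iR_{x_i}^2\le1$. ∎

**Lemma 4.2.** *For $\delta\in(0,1)$ there is $c>0$ such that, for large $n$, all $a\in[0,\infty)^d$ and all $g$ with $\|g\|_\infty\le n$,*
$$P\big(W^a\in\mathcal N(g,n^{-\delta},1/4)\big)\le n^3e^{-cD_n(a)\log n}+2e^{-n^2/8}.$$

*Proof.* We first bound conditional variances on a grid. In one dimension, take $l$ points with spacing $1/l$. Their covariance matrix is $(q^{(i-j)^2})$ with $q=e^{-a^2/l^2}$. By Vandermonde's formula its determinant is $\prod_{i<j}(1-q^{2(j-i)})$. So the variance of each value given the preceding ones is at least
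$$v=\prod_{i=1}^{l-1}(1-e^{-2i/(xl)}),\qquad x=l/a^2 .$$
If $x\le1$, comparison with an integral gives $-\log v\le\pi^2xl/12$. If $x>1$, the inequality $(1-e^{-u})^{-1}\le1+1/u$ gives $1/v\le(1+x)^ll^l/l!\le\{e(1+x)\}^l$. In both cases $-\log v\le3\varphi_a(l)$.

Let $\eta=\delta/(12d)$ and $l_j=\lceil\eta m(a_j)\rceil$. If $l_j=1$, the corresponding $v$ is one. Otherwise $l_j\le4\eta(m(a_j)-1)$. Since $\varphi_a(m)/m$ is increasing, this gives $\varphi_{a_j}(l_j)\le4\eta\log n$.

Consider any translate of the product grid with spacings $1/l_j$. It has $N=\prod_jl_j\ge\eta^dD_n(a)$ points. Its covariance matrix is a Kronecker product, and so is the Cholesky factor. In lexicographic order, each value therefore has conditional variance at least $n^{-\delta}$ given the preceding values, and hence also given any subset of them. For any fixed function $f$, the probability that $|W^a-f|\le2n^{-\delta}$ at half or more of the grid points is thus at most
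$$2^N(2n^{-\delta/2})^{N/2}\le n^{-\delta N/8}.$$

Now shift the grid by a uniform point of $\prod_j[0,1/l_j)$. If $\mathrm{Leb}(|W^a-f|>2n^{-\delta})\le1/4$, then by Markov's inequality at least half of the points satisfy $|W^a-f|\le2n^{-\delta}$, with probability at least $1/2$ over the shift. Consequently
$$P\{\mathrm{Leb}(|W^a-f|>2n^{-\delta})\le1/4\}\le2n^{-\delta N/8}.$$

Finally, $P(\|W^a\|_2>n)\le2e^{-n^2/8}$ by (2.1). Off this event, the constant $z$ in the definition of $\mathcal N$ satisfies $|z|\le4n$. Round $z$ to a multiple of $n^{-\delta}$ and take a union bound over $f=g+z$. ∎

**Lemma 4.3.** *(a) In one dimension, for every integer $p\ge0$ there is $h\in\mathbb H^a$ with $\|h\|_{\mathbb H^a}^2\le p+1$ and $\|h-1\|_\infty\le a^{2p+2}/(p+1)!$.*

*(b) Let $w_0\in C^{\boldsymbol\alpha}[0,1]^I$, and let $\zeta$ be $\varepsilon_n$ or $n^{-\gamma}$. For a large constant $M$ and $j\in I$, put*
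$$K_j=M\zeta^{-1/\alpha_j},\qquad b_j=K_j\big/\sqrt{(\gamma/d)\log n}.$$
*Let $\mathcal A_n$ be the set appearing in (M) for this $b$. For large $n$ and all $a\in\mathcal A_n$ we have $D_n(a)\le C\zeta^{-1/\alpha_{0I}}$, and there is $h\in\mathbb H^a$ with*
$$\|h-w_0\|_\infty\le\zeta/2,\qquad\|h\|_{\mathbb H^a}^2\le C\zeta^{-1/\alpha_{0I}}.$$

*Proof.* (a) The kernel equals $\sum_i f_i(s)f_i(t)$ with $f_i(t)=e^{-a^2t^2}(2a^2)^{i/2}t^i/\sqrt{i!}$. The function
$$h(t)=e^{-a^2t^2}\sum_{i\le p}(a^2t^2)^i/i!$$
is a combination of $f_0,f_2,\dots,f_{2p}$ with coefficients $\sqrt{(2i)!}/(2^ii!)\le1$. The difference $1-h(t)$ is a Poisson tail probability, which gives the error bound.

(b) The bound on $D_n(a)$ follows from (4.1), since $b^*$ and each $b_j$ exceed a positive power of $n$.

By higher-order reflection in one coordinate at a time, followed by a smooth cutoff, extend $w_0$ to a compactly supported $g$ on $\mathbb R^I$ with the same directional smoothness. Let $\psi$ be a real Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals one near zero. Let $g_K$ be the convolution of $g$ with $\prod_jK_j\psi(K_jt_j)$, and define $g_b$ likewise. Telescoping over coordinates and using Taylor's formula, as in BPD's Lemma 4.2, gives
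$$\|g_K-g\|_\infty+\|g_K-g\|_{L_2(\mathbb R^I)}\le C\sum_{j\in I}K_j^{-\alpha_j},$$
and the same with $b$ in place of $K$.

In the coordinates $I$, the RKHS norm satisfies
$$\|f\|^2\le C\prod_{j\in I}a_j\int|\hat f(\lambda)|^2\exp\Big(\sum_{j\in I}\frac{\lambda_j^2}{4a_j^2}\Big)d\lambda .\tag{4.2}$$
The exponential weight is at most $e^{d/4}$ on the spectrum of $g_b$, and at most $n^{\gamma/4}$ on that of $g_K-g_b$. Since $\|g_K-g_b\|_2^2\le n^{-2\gamma}(\log n)^C$, the squared RKHS norm of $g_K$ is at most $Cb^*$.

For each $j\notin I$, multiply $g_K$ by the function of $t_j$ from part (a). As $a_j\le1/b^*$, a fixed $p$ makes the additional error $O(1/n)$. RKHS norms multiply under tensor products, so the product has the required properties. ∎

### 4.2. The spectrum of the covariance matrix

To dispense with a tail condition in regression, we need the marginal likelihood itself to penalize a widely spread posterior. This could fail if $\Sigma_a$ had many small eigenvalues and few large ones. The next lemma rules that out for each individual design. It differs in this respect from worst-case bounds on the effective dimension, such as those of Avron et al. (2017) and Janz, Akhavan and Tsybakov (2026).

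**Lemma 4.4.** *For any points $x_1,\dots,x_n\in\mathbb R^d$, the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $\Sigma=(e^{-\|x_i-x_l\|^2})_{i,l}$ satisfy*
$$\sum_i\min(\lambda_i,1)\le C_d\,\#\{i:\lambda_i\ge1/2\}.$$

*Proof.* All constants depend only on $d$. After rescaling the points, we may take the kernel to be $e^{-\theta^2\|x-x'\|^2}$, with $\theta\ge1$ fixed so that $\sum_{q\in\mathbb Z^d\setminus\{0\}}e^{-16\theta^2\|q\|^2}\le1/2$.

*Step 1: reduction to points near a lattice.* The left side equals the minimum of $\operatorname{rank}P+\operatorname{tr}(\mathrm{Id}-P)\Sigma$ over orthogonal projections $P$. It is therefore subadditive under partitions of the points. By interlacing, the count on the right does not increase when points are removed.

Let $\delta\in(0,1]$ be a constant to be chosen in Step 3. Split the points into $O(\delta^{-d})$ classes according to their residues modulo $2\pi\mathbb Z^d$, and translate each class. It suffices to treat points lying within sup-distance $\delta$ of $2\pi\mathbb Z^d$.

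Let $\mathcal Z$ be the set of lattice points that have some $x_i$ within this distance, and let $N=\#\{i:\lambda_i\ge1/2\}$. Select one $x_i$ for each $z\in\mathcal Z$. By Gershgorin's theorem the corresponding submatrix has all its eigenvalues at least $1/2$. Hence $|\mathcal Z|\le N$.

*Step 2: a decomposition of the RKHS.* Let $\mathbb H$ be the complex RKHS on $\mathbb R^d$, whose squared norm is a constant times $\int|\hat h|^2e^{\|\lambda\|^2/(4\theta^2)}d\lambda$. Let $\mathcal E:\mathbb H\to\mathbb C^n$ be evaluation at the points, so that $\Sigma=\mathcal E\mathcal E^*$.

Any $h\in L_2(\mathbb R^d)$ can be written as $h=\sum_{q\in\mathbb Z^d}e^{i\langle q,x\rangle}h_q$, where $h_q$ has spectrum in $[-1/2,1/2)^d$. Define
$$[h]_s=\sup_q\|h_q\|_2\exp\big\{\|q\|^2/(8\theta^2)-s\|q\|_1\big\}.$$
Then $[h]_1\le C\|h\|_{\mathbb H}$. Put
$$\chi(x)=\sum_{z\in\mathcal Z}\prod_j\frac{\sin^2((x_j-z_j)/2)}{((x_j-z_j)/2)^2}.$$
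The same sum over the whole lattice equals one. So $0\le\chi\le1$, and $1-\chi(x_i)\le C\delta$ for all $i$. Also, $\chi$ vanishes at the lattice points outside $\mathcal Z$ and has spectrum in $[-1,1]^d$.

Let $g=\chi h$. The block $g_q$ involves only the $h_{q'}$ with $\|q'-q\|_\infty\le1$. Hence $[g]_2\le C[h]_1$.

Summing geometric series gives
$$e^{i\langle q,x\rangle}-1=\sum_j(e^{ix_j}-1)P_{j,q}(x),$$
where $P_{j,q}$ is a signed sum of distinct exponentials $e^{i\langle q',x\rangle}$ with $|q'_l|\le|q_l|$ for all $l$. With $\Gamma_jg=\sum_qP_{j,q}g_q$, we obtain
$$h=\sum_qg_q+(1-\chi)h+\sum_j(e^{ix_j}-1)\Gamma_jg.\tag{4.3}$$
The first term has spectrum in $[-1/2,1/2]^d$ and agrees with $g$ on the lattice. By the sampling theorem it is determined by $(h(z))_{z\in\mathcal Z}$. As a linear function of $h$, it therefore has rank at most $N$.

The block of $\Gamma_jg$ with index $q'$ has norm at most the sum of $\|g_q\|_2$ over those $q$ with $|q_l|\ge|q_l'|$ for all $l$. Using $(u+v)^2\ge u^2+v^2$ for $u,v\ge0$, we find $[\Gamma_jg]_2\le C[g]_2$.

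Finally, take any $f$ with $[f]_2<\infty$ and group its blocks by the sign pattern $\omega\in\{\pm1\}^d$ of $q$, counting zero as positive. With $s=11\theta^2$, this gives a linear decomposition
$$f=\sum_\omega e^{is\langle\omega,x\rangle}f^\omega .$$
For $\lambda$ in a block $q$ of pattern $\omega$,
$$\|\lambda-s\omega\|^2\le\|q\|^2-(2s-1)\|q\|_1+C.$$
Since $(2s-1)/(4\theta^2)\ge5$, it follows that $\|f^\omega\|_{\mathbb H}^2\le C[f]_2^2\sum_qe^{-\|q\|_1}$.

Apply this to $f=\Gamma_jg$ and evaluate (4.3) at the points. With $J=1+d2^d$, the result is
$$\mathcal E=F+\sum_{l=1}^JG_l\,\mathcal E\,H_l .\tag{4.4}$$
Here $\operatorname{rank}F\le N$, the $G_l$ are diagonal matrices with $\|G_l\|\le C\delta$, and the $H_l$ are operators on $\mathbb H$ with $\|H_l\|\le C$. These constants do not depend on $\delta$.

*Step 3: conclusion.* Let $\tau_r^2=\sum_{i>r}\lambda_i$. Then $\tau_r$ is the Hilbert–Schmidt distance from $\mathcal E$ to the operators of rank at most $r$. By (4.4), $\tau_{N+Jr}\le C\delta\tau_r$. Fix $\delta$ so that $C\delta\le1/2$, and take $r=N$. Then
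$$\tau_N^2\le JN/2+\tau_{N+JN}^2\le JN/2+\tau_N^2/4.$$
Thus $\sum_i\min(\lambda_i,1)\le N+\tau_N^2\le(J+1)N$. ∎

### 4.3. An oracle inequality in regression

Identify $w_0$ with its vector of values at the design points, and assume that $\|w_0\|_\infty\le C$. For $\vartheta=(a,\sigma)$, put
$$S=\Sigma_a(\sigma^2\mathrm{Id}+\Sigma_a)^{-1},\qquad T=\operatorname{tr}S,\qquad v=\sigma_0^2/\sigma^2,$$
$$Q=w_0^{\mathrm T}(\mathrm{Id}-S)w_0=\min_{h\in\mathbb H^a}\big\{n\|h-w_0\|_n^2+\sigma^2\|h\|_{\mathbb H^a}^2\big\}.$$
Let $\nu$ be the product of $\pi_A$ and the prior on $\sigma$, which is a point mass when $\sigma_0$ is known. Expanding the Gaussian marginal likelihood shows that the posterior of $\vartheta$ is proportional to $e^{-U-Z}\nu(d\vartheta)$, where
$$U=\frac n2(v-1-\log v)+\mathrm{pen}-\frac v2T+\frac Q{2\sigma^2},$$
$$Z=\frac{v-1}2(\|\xi\|^2-n)-\frac v2(\xi^{\mathrm T}S\xi-T)+\frac{\sigma_0}{\sigma^2}\xi^{\mathrm T}(\mathrm{Id}-S)w_0 .$$
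Under $\pi_A$ the penalty is $\mathrm{pen}=\frac12\log\det(\mathrm{Id}+\Sigma_a/\sigma^2)$. Under (3.4) it is $\mathrm{pen}=T$. Define
$$\mathcal R=Q+T+n(v-1)^2.$$

**Lemma 4.5.** *The inequality $U\ge c\mathcal R$ holds in each of the following cases:*

*(a) $\sigma=\sigma_0$, for either penalty;*

*(b) $T\le c'n$, for the determinant penalty and a small constant $c'$;*

*(c) $\|w_0\|_n$ is bounded away from zero and $n$ is large, for the determinant penalty.*

*Proof.* Lemma 4.4, applied to the points $a\cdot x_i$, gives $T\le C\operatorname{tr}S^2$. Since $-\log(1-s)\ge s+s^2/2$, both penalties satisfy $\mathrm{pen}\ge(1/2+c_0)T$ for some $c_0>0$. This proves (a).

For (b), use $\frac12(v-1-\log v)\ge c_1(v-1)^2$ together with
$$\tfrac12|v-1|T\le\tfrac12c_1n(v-1)^2+T^2/(8c_1n),$$
and take $c'=4c_0c_1$.

For (c), note that $\mathcal R\le Cn$. By (b), it is enough to exclude a sequence along which $T>c'n$ and $U=o(n)$. In terms of the eigenvalues of $\Sigma_a$,
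$$2U=\sum_i(r_i-1-\log r_i)+Q/\sigma^2,\qquad r_i=\frac{\sigma_0^2}{\sigma^2+\lambda_i}.$$
Along such a sequence, all but $o(n)$ of the $\lambda_i$ are within $o(1)$ of $\sigma_0^2-\sigma^2$. Because $T>c'n$, these eigenvalues exceed a constant $c_2>0$.

Cut $\mathbb R^d$ into cubes of diameter $\kappa$, and suppose the points $a\cdot x_i$ occupy $N_\kappa$ of them. Approximating $W$ on each cube by its value at one point shows that $\sum_{i>N_\kappa}\lambda_i\le2\kappa^2n$. Hence $n-N_\kappa\le(2\kappa^2/c_2+o(1))n$.

At most $2(n-N_\kappa)$ points share a cube with another point. For a small fixed $\kappa$, the remaining points therefore carry at least half of $\sum_iw_0(x_i)^2$. Their covariance matrix has bounded row sums. By its variational formula, $Q$ does not increase when points are deleted. So $Q\ge cn$, which contradicts $U=o(n)$. ∎

**Proposition 4.6.** *Suppose $U\ge c\mathcal R$ holds $\nu$-almost everywhere. For a set $\mathcal A$ with $\nu(\mathcal A)>0$, let*
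$$t=\sup_{\mathcal A}U+\log(1/\nu(\mathcal A)).$$
*There is a random variable $\Delta\ge0$ with $E\Delta\le C\log n$ such that, for all $x\ge0$,*
$$\Pi\big(n\|w-w_0\|_n^2+n|\sigma-\sigma_0|^2>C(t+\Delta+x)\mid y\big)\le2e^{-x}.$$

*Proof.* Let
$$\Delta=\sup_\vartheta\big(|Z|+|\xi^{\mathrm T}S\xi-T|-c\mathcal R/2\big)_+ .$$
For a fixed $\vartheta$, the Gaussian tail bound and Lemma 1 of Laurent and Massart (2000) give, with probability at least $1-6e^{-x}$,
$$\big|\|\xi\|^2-n\big|\le2\sqrt{nx}+2x,\qquad|\xi^{\mathrm T}S\xi-T|\le2\sqrt{Tx}+2x,\qquad|\xi^{\mathrm T}(\mathrm{Id}-S)w_0|\le\sqrt{2Qx}.$$
On this event, the expression inside the supremum is at most $Cx$.

The matrix $\Sigma_a$ is an entrywise product of $d$ matrices. The $j$th has entries in $[0,1]$ that are nonincreasing in $a_j$, so it traces a curve of length at most $n^2$ in the entrywise $\ell_1$ norm. The pairs $(\Sigma_a,\sigma)$ therefore have an $n^{-2}$-net of size at most $n^C$, with the operator norm on matrices. Moving to the net changes the expression by at most $C(n+\|\xi\|^2)/n^2$. A union bound now gives $E\Delta\le C\log n$.

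We have $U+Z\ge c\mathcal R/2-\Delta$ almost everywhere. Removing a null set from $\mathcal A$ if necessary, we also have $U+Z\le3U/2+\Delta$ on $\mathcal A$. Hence
$$\Pi(\mathcal R>u\mid y)\le\exp(2\Delta+2t-cu/2).$$
Given $\vartheta$, the vector of values of $w$ has posterior law $N(Sy,\sigma^2S)$. Its mean satisfies
$$\|Sy-w_0\|^2\le2Q+2\sigma_0^2\xi^{\mathrm T}S\xi\le C(\mathcal R+\Delta).$$
Its squared distance from the mean exceeds $C(T+x)$ with probability at most $e^{-x}$. Since also $n|\sigma-\sigma_0|^2\le C\mathcal R$, the result follows. ∎

## 5. Proof of main results

### 5.1. Proof of Theorem 3.1

For $a\in\mathcal A_n$, combine (2.1), Lemma 4.1(c) and Lemma 4.3(b) with $\zeta=\varepsilon_n$. This gives
$$P(\|W^a-w_0\|_\infty\le\varepsilon_n)\ge\exp(-C\varepsilon_n^{-1/\alpha_{0I}}\log n)=e^{-Cn\varepsilon_n^2}.$$
Under (M) we have $\pi_A(\mathcal A_n)\ge e^{-Cb^*}$, and (3.3) follows. For the prior in (ii), use the component $J=I$ and the bound $\Psi\le Cn\varepsilon_n^2$ on $\mathcal A_n$.

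For $1\le r\le n$, consider the polynomials of sup-norm at most $n^{d+2}$ whose coordinate degrees $q_j$ satisfy $\prod_j(q_j+1)\le k^dr$. Let $B(r)$ be their closed $1/n$-neighborhood in the sup-norm. There are at most $(k^dr)^d$ choices of degrees, so a volume bound gives
$$\log N(2/n,B(r),\|\cdot\|_\infty)\le Cr\log n.\tag{5.1}$$
If $D_n(a)\le r$, then $\bar a\le n$ by (4.1), and $E\|W^a\|_{\mathbb S}^2\le(3n^2)^d$. Lemma 4.1(a) and (2.1) then give
$$P(W^a\notin B(r))\le4e^{-cn^2}\qquad\text{whenever }D_n(a)\le r.\tag{5.2}$$

Take $B_n=B(r_n)$ with $r_n=Ln\varepsilon_n^2/\log n$. Then (5.1) gives (3.1). For (3.2), apply (5.2) when $D_n(a)\le r_n$ and Lemma 4.2 when $D_n(a)>r_n$. The probability in (3.2) is at most $n^3e^{-cLn\varepsilon_n^2}+Ce^{-cn^2}$, and it remains to choose $L$ large.

Excluding hyperparameters through their small ball probabilities, as we have just done, follows an idea of Rousseau and Szabó (2017).

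For (ii), if $D_n(a)>r_n$ then (4.1) forces $\bar a\ge n^c$. Hence $\ell\ge c\log n$ and $\Psi(a)\ge cD_n(a)\log n$. Since $e^{-\Psi/2}$ is integrable, $\pi_A(D_n(A)>r_n)\le Ce^{-cLn\varepsilon_n^2}$. Together with (5.2), this proves the claim. ∎

### 5.2. Proof of Theorem 3.2

Choose $\eta\in(0,1/2)$ with $(1-2\eta)\rho>1/(2\alpha_{0I}+1)$. By (4.1) and (T), for every $C$ and all large $n$,
$$\pi_A(D_n(A)>n^{1-\eta})\le\exp(-n^{(1-2\eta)\rho})\le e^{-Cn\varepsilon_n^2}.\tag{5.3}$$
By (5.2), (5.3), (3.3) and (F1), the posterior concentrates on $B(n^{1-\eta})$. By (5.1) and (F2), it then contracts at rate $n^{-2\delta}$ for some $\delta>0$. In particular, it concentrates on $\mathcal N(w_0,n^{-\delta},1/4)$.

Apply Theorem 3.1(i) with this $\delta$ and a large $C_1$. By (3.2) and (F1), the posterior concentrates on $B_n$. Now (3.1) and (F2) give the rate $\varepsilon_n$. ∎

### 5.3. Proofs of Theorems 3.3 and 3.5

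Take $\mathcal A=\mathcal A_n\times\{|\sigma-\sigma_0|\le n^{-1/2}\}$, with $\mathcal A_n$ from Lemma 4.3(b), and write $D=\zeta^{-1/\alpha_{0I}}$. Then $\log(1/\nu(\mathcal A))\le CD$. On $\mathcal A$, Lemma 4.3(b), Lemma 4.1(c) and $\|\Sigma_a\|\le n$ give
$$Q\le C(n\zeta^2+D),\qquad T\le CD,\qquad\log\det(\mathrm{Id}+\Sigma_a/\sigma^2)\le CD\log n .$$

For Theorem 3.5, the penalty is $T$. With $\zeta=n^{-\gamma}$ we have $D=n\zeta^2$, so $t\le Cn^{1-2\gamma}$. Lemma 4.5(a) allows us to apply Proposition 4.6. Integrating its bound over $x$ and taking expectations proves the theorem.

For Theorem 3.3, take $\zeta=\varepsilon_n$, so that $t\le Cn\varepsilon_n^2$. In the first two cases, parts (a) and (c) of Lemma 4.5 allow us to apply Proposition 4.6. Integration over $x$ gives the risk bound. The choice $x=n\varepsilon_n^2$ gives contraction, because $E\Delta=o(n\varepsilon_n^2)$.

Under (T), the posterior mass of $\{D_n(A)>n^{1-\eta}\}$ tends to zero by (5.3), (3.3) and (F1). On the complement, $T=o(n)$ by Lemma 4.1(c). So Lemma 4.5(b) and Proposition 4.6 apply to the prior restricted to that complement. ∎

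### 5.4. Proof of Theorem 3.4

We compare prior masses of two neighborhoods, as in Castillo (2008). Let $K_j=\lceil\varepsilon_n^{-1/\alpha_j}\rceil$ and
$$g_n(t)=\varepsilon_n\prod_{j\in I}\frac{\sin t_j}{t_j}\sin(2\pi K_jt_j).$$
Since $\|\partial_j^rg_n\|_\infty\le C_r\varepsilon_nK_j^r$, the $g_n$ are bounded in $C^{\boldsymbol\alpha}[0,1]^I$. Each belongs to $L_2(\mathbb R^I)$ and has compact spectrum. Put
$$c_1=\tfrac14\big(\tfrac12\sin1\big)^d,\qquad\tau=\tfrac18\big(\tfrac23\big)^d.$$

Fix $\eta\in(0,1)$ and a finite linear combination $u$ of the $g_l$. In part (i) we take $u=0$. We claim that there are $\eta_0,c>0$, independent of $u$ and $\eta$, such that for $\eta\le\eta_0$,
$$\sup\big\{\Pi_n(w_0,c\eta\varepsilon_n):\ \|w_0\|_\infty\le1,\ \|w_0-u-\eta g_n\|_\infty\le c_1\eta\varepsilon_n\big\}\to0.\tag{5.4}$$

*Step 1: small neighborhoods have little prior mass.* Let $\mathcal N_n=\mathcal N(w_0,c_1\eta\varepsilon_n,\tau)$. We show that, for large $n$,
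$$\sup_aP(W^a\in\mathcal N_n)\le e^{-c_2n\varepsilon_n^2},\tag{5.5}$$
with $c_2$ independent of $u$ and $\eta$.

If $km(a_j)>K_j/2$ for all $j\in I$, then $D_n(a)\log n\ge(2k)^{-d}n\varepsilon_n^2$. Lemma 4.2 with $\delta=\gamma/2$ gives the bound.

Otherwise $km(a_j)\le K_j/2$ for some $j\in I$, and then $a_j\le n$. Write $W^a=V+R$ as in Lemma 4.1(b). By (2.1), $\|R\|_2\le1/n$ outside an event of probability $2e^{-n^2/8}$. For large $n$, the function $u$ is uniformly within $1/n$ of its Taylor polynomial $\tilde u$ in $t_j$ of degree $\lfloor\log n\rfloor$. For any $z\in\mathbb R$, the function $f=V-\tilde u-z$ is a polynomial of degree at most $K_j/2$ in $t_j$.

Consider a line in direction $j$ on which $|\sin(2\pi K_lt_l)|\ge1/2$ for all $l\in I\setminus\{j\}$. These lines fill a set of measure at least $(2/3)^{d-1}$. On such a line, $f$ changes sign inside at most half of the $K_j$ periods of $\sin(2\pi K_jt_j)$. On one third of each remaining period, $fg_n\le0$ and $|g_n|\ge4c_1\varepsilon_n$. Therefore
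$$\mathrm{Leb}(|f-\eta g_n|\ge4c_1\eta\varepsilon_n)\ge2\tau.$$
When $\|R\|_2\le1/n$, we have $|R|\le n^{-1/2}=o(\varepsilon_n)$ outside a set of measure $1/n$. It follows that $|W^a-w_0-z|>c_1\eta\varepsilon_n$ on a set of measure exceeding $\tau$, for every $z$. So $W^a\notin\mathcal N_n$, and (5.5) is proved.

*Step 2: slightly larger neighborhoods have much more.* Choose a compact set of positive $\pi_A$-measure. If $u\ne0$, choose it so that $a_j>0$ on it for all $j\in I$. On this set $D_n(a)\le C\log^dn$, and (4.2) bounds the RKHS norm of $u$ in the coordinates $I$.

Use Lemma 4.3(a) with $p=\lceil\log n\rceil$ in the other coordinates. Then (2.1) and Lemma 4.1(c) give
$$\Pi(\|w-w_0\|_\infty\le3\eta\varepsilon_n)\ge\Pi(\|w-u\|_\infty\le\eta\varepsilon_n)\ge e^{-C_u\log^{d+1}n}.$$
By (F1), the integrated likelihood ratio is at least $e^{-C\eta^2n\varepsilon_n^2}$ with probability tending to one, where $C$ does not depend on $u$ or $\eta$. Choose $\eta_0$ so that $C\eta_0^2<c_2/2$.

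*Step 3: proof of the claim.* For small $c$, the Hellinger ball and the $L_2$ ball of radius $c\eta\varepsilon_n$ lie in $\mathcal N_n$. By Fubini's theorem and (5.5), the likelihood ratio integrated over either ball has expectation at most $e^{-c_2n\varepsilon_n^2}$.

For the empirical norm, take $w\notin\mathcal N_n$. By Hoeffding's inequality, a fixed fraction of the design points satisfy $|w-w_0|>c_1\eta\varepsilon_n$, except with probability $e^{-c'n}$. So for small $c$, the corresponding expectation is at most $e^{-c_2n\varepsilon_n^2}+e^{-c'n}$. Comparison with Step 2 proves (5.4).

*Step 4: conclusion.* For (i), take $w_n=\eta g_n$ with $\eta$ small.

For (ii), put $\eta_l=2^{-l}\eta_0$ and $w_0=\sum_{l\ge1}\eta_lg_{n_l}$. This series converges in $C^{\boldsymbol\alpha}[0,1]^I$. Choose the $n_l$ inductively, so large that:

* the supremum in (5.4), with $n=n_l$, $\eta=\eta_l$ and $u=\sum_{i<l}\eta_ig_{n_i}$, is at most $1/l$;
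* $\bar\varepsilon_{n_l}\le c\eta_l\varepsilon_{n_l}$;
* $\varepsilon_{n_l}\le c_1\varepsilon_{n_{l-1}}$.

The last condition makes the terms after the $l$th sum to at most $c_1\eta_l\varepsilon_{n_l}$ in sup-norm. Hence $\Pi_{n_l}(w_0,\bar\varepsilon_{n_l})\le1/l$. ∎

## 6. Discussion

For the squared exponential multi-bandwidth process, $(\log n/n)^\gamma$ is the best rate that a fixed hyperprior can deliver, and a wide class of hyperpriors delivers it. In regression with known noise level, the minimax rate is reached once the hyperprior may depend on the design.

Some restrictions remain. BPD allow general spectral measures with subexponential tails, whereas our sharp estimates are specific to the squared exponential kernel. The dimension $d$ is fixed throughout. In density estimation we have neither removed (T) nor found an analogue of (3.4).

In regression with unknown $\sigma$, we need (T) when $\|w_0\|_n$ is not bounded away from zero. The difficulty there is that a very large rescaling produces white noise on the design, which is confounded with the errors.

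## Appendix: verification of (M) and (T)

For independent $A_j$, condition (M) holds whenever $P(x\le A_j\le2x)$ and $P(A_j\le1/x)$ are both at least $e^{-Cx}$ for $x\ge1$. This is true of all the distributions listed in Section 3.1.

BPD's anisotropic prior sets $A_j=G_j^{\Theta_j}$, where the $G_j$ are independent gamma variables and $\Theta$ is an independent Dirichlet vector. Given $b$, put $\eta=1/\log b^*$. Let $\theta_j^0=\eta\log b_j$ for $j\in I$ and $\theta_j^0=0$ otherwise. The event
$$\Theta_j\ge(1-d\eta)\theta_j^0+\eta/2\quad\text{for all }j$$
has probability at least $\eta^C$. Condition on a value of $\Theta$ in this event.

For $j\in I$, the number $x=b_j^{1/\Theta_j}$ lies in $[1,e^{2d}b^*]$. The event $G_j\in[x,2x]$ implies $A_j\in[b_j,2b_j]$ and has probability at least $e^{-Cb^*}$. For $j\notin I$, the event $G_j\le\exp(-2\log^2b^*)$ implies $A_j\le1/b^*$ and has probability at least $\exp(-C\log^2b^*)$. This proves (M).

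BPD's unified prior applies the same construction to a random subset of the coordinates and fixes the other rescalings at a constant. It contains the anisotropic prior as a mixture component, so it also satisfies (M). Under either prior, $\prod_j(1+A_j)\le C\max(1,G_1,\dots,G_d)$. Hence (T) holds with every $\rho<1$.
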